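\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cy}{\mathcal C}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{Strichartz Estimates on Asymptotically Cylindrical Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the lossless $L^4$ Strichartz estimate for the Schr\"odinger equation on asymptotically cylindrical surfaces whose cross sections increase in length toward infinity. No symmetry is assumed. Outside a compact set, the estimate holds with arbitrary trapping. It holds on the whole surface if the surface is nontrapping, or if it has a negatively curved core and convex ends.

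In these two cases, the cubic nonlinear Schr\"odinger equation is locally well posed in the critical space $L^2$, and globally well posed for small data.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth, complete, connected surface which is the union of a compact set and finitely many ends. We suppose that every end is asymptotically cylindrical. This means that it has coordinates $(r,\theta)\in[0,\infty)\times\T$, with $\T=\R/\ell\mathbb Z$, in which
\begin{equation}\label{ac}
|\partial^\alpha(g_{ij}-\delta_{ij})|\le C_\alpha e^{-\nu r}\qquad\text{for all }\alpha.
\end{equation}
The constants $\ell,\nu>0$ may depend on the end. Let $L(r)$ be the length of the circle $\{r\}\times\T$. Our second assumption is that, for some $c>0$,
\begin{equation}\label{length}
L'(r)\ge ce^{-\nu r}\qquad\text{for large }r.
\end{equation}
For instance, if $g=dr^2+(1-e^{-\nu r}a(\theta))^2d\theta^2$, then \eqref{length} says that $a$ has positive mean. The circles need not be convex, and the curvature may change sign on each of them. Hamilton's cigar, $g=dr^2+\tanh^2r\,d\theta^2$, satisfies both assumptions with $\nu=2$.

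Strichartz estimates without loss of derivatives were proved by Staffilani and Tataru \cite{ST} for nontrapping compact perturbations of the Euclidean metric, and by Hassell, Tao and Wunsch \cite{HTW} on nontrapping asymptotically conic manifolds. Bouclet and Tzvetkov \cite{BT} and Bouclet \cite{Bo} obtained them near infinity on asymptotically Euclidean and asymptotically hyperbolic manifolds. Burq, Guillarmou and Hassell \cite{BGH} allowed hyperbolic trapping under a pressure condition. For surfaces with negatively curved trapping, this condition was removed by Huang, Sogge, Tao and Zhang \cite{HSTZ} for hyperbolic ends, and by Zhang \cite{Z} for conic ends. In all these results, the ends are at least as large as Euclidean space.

It is natural to ask whether lossless estimates hold on manifolds which are smaller at infinity; see the introduction of \cite{BCP}. The $L^4$ estimate fails on the square torus. Takaoka and Tzvetkov \cite{TT} showed that it holds on the flat cylinder $\Cy=\R\times\T$:
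\begin{equation}\label{TT}
\|e^{it\Delta}f\|_{L^4(I\times\Cy)}\le C_I\|f\|_{L^2(\Cy)}\qquad\text{for every bounded interval }I.
\end{equation}
Barron, Christ and Pausader \cite{BCP} found the global-in-time form of \eqref{TT}, and flat waveguides of higher dimension were treated recently in \cite{W1,W2}. These works use the exact dispersion relation of the flat metric. For curved geometries, Christiansen and Datchev \cite{CD} proved resolvent estimates on asymptotically cylindrical manifolds, and D'Ancona and Racke \cite{DR} proved Strichartz estimates with a loss on non-flat waveguides. As far as we know, \eqref{TT} has not been extended to any curved asymptotically cylindrical surface.

Our first result makes no assumption on the compact part of $M$.
\begin{theorem}\label{ext}
Suppose that $(M,g)$ satisfies \eqref{ac} and \eqref{length}. Then there is a compact set $M_1\subset M$ such that
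\begin{equation}\label{eq:ext}
\|e^{it\Delta_g}u_0\|_{L^p([0,1];L^q(M\setminus M_1))}\le C\|u_0\|_{L^2(M)}
\end{equation}
whenever
\begin{equation}\label{adm}
1/p+1/q=1/2,\qquad 4\le p\le\infty.
\end{equation}
\end{theorem}

We call $M$ nontrapping if every geodesic leaves every compact set in both time directions.
\begin{theorem}\label{glob}
Suppose that $(M,g)$ satisfies \eqref{ac}, \eqref{length} and one of the following conditions.
\begin{enumerate}
\item $M$ is nontrapping.
\item $M=M_0\cup M_\infty$, where $M_0$ is compact and negatively curved, and each component of $M_\infty$ has coordinates in which $g=d\rho^2+f(\rho,\theta)^2d\theta^2$, $\rho\ge0$, with $\partial_\rho f>0$.
\end{enumerate}
Then, for $(p,q)$ as in \eqref{adm},
\begin{equation}\label{eq:glob}
\|e^{it\Delta_g}u_0\|_{L^p([0,1];L^q(M))}\le C\|u_0\|_{L^2(M)}.
\end{equation}
\end{theorem}

The first case includes the cigar. The second needs no pressure condition. Because no derivative is lost, we can solve the mass-critical equation at its critical regularity.
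\begin{theorem}\label{nls}
Let $M$ be as in Theorem~\ref{glob}, and let $u_0\in L^2(M)$. For some $t_0>0$, the problem
\[
i\partial_tu+\Delta_gu=\pm|u|^2u,\qquad u(0)=u_0,
\]
has a unique solution in $C([-t_0,t_0];L^2(M))\cap L^4([-t_0,t_0]\times M)$. The solution map is Lipschitz near $u_0$. If $\|u_0\|_{L^2}$ is small enough, the solution is global.
\end{theorem}

\begin{remark}
Assumption \eqref{length} cannot simply be dropped. The end $dr^2+(1+e^{-r}\sin r)^2d\theta^2$ contains elliptic closed geodesics tending to infinity, and their Gaussian beams violate \eqref{eq:ext} for every $M_1$. We do not treat the range $2<p<4$, or ends which are exactly cylindrical.
\end{remark}

The metric is not a short-range perturbation uniformly in the frequency. At frequency $\la$ it acts as a potential of size $\la^2e^{-r}$. A wave with radial frequency $K\ll\la$ turns around near $r=2\log(\la/K)$, and winds about $\la/K$ times around the end while it does so. We cut such a wave into blocks of angular frequency of width $K$. In a rotating frame, each block solves a semiclassical equation with $h=1/K$, whose coefficients are smooth in space but oscillate rapidly in time. We can only use \eqref{TT} beyond distance $C\log K$ from the turning point. Up to that distance, we combine a height decomposition with bilinear estimates, following the strategy of Blair, Huang and Sogge \cite{BHS} and Huang and Sogge \cite{HS} for logarithmic time intervals. As in \cite{ST,BGH,Z}, the commutators with the cutoffs are controlled by local smoothing.

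Section 2 contains the local smoothing estimates. In Section 3, we deduce the three theorems from a semiclassical estimate, Proposition~\ref{semi}, which is proved in Section 4.

\begin{notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, with $C$ independent of the data and of the frequency parameters. For smooth coefficients, a bound such as $O(e^{-r})$ is understood to hold for all spatial derivatives as well. We put $D=-i\partial$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norm $\|\cdot\|$ is the spatial $L^2$ norm, and $\|\cdot\|_p$ is the space-time $L^p$ norm. Throughout, $\chi$ is a smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.
\end{notation}

\section{Local smoothing estimates}
We work on one end. After multiplying $g$ by a constant, we may assume $\nu=1$. This changes the time interval by a fixed factor, which is harmless by unitarity.

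\subsection{Choice of coordinates}
\begin{lemma}\label{coord}
There are coordinates satisfying \eqref{ac} such that, for some $c>0$ and all $r\ge R_0$,
\begin{equation}\label{eq:coord}
\Hess r(\mathbf t,\mathbf t)\ge ce^{-r},\qquad-\partial_rg^{\theta\theta}\ge ce^{-r}.
\end{equation}
Here $\mathbf t$ is the unit tangent of the level circles of $r$.
\end{lemma}
\begin{proof}
In the original coordinates, let $k=\Hess r(\mathbf t,\mathbf t)=O(e^{-r})$, and let $\bar k(r)$ be its mean in $\theta$. The first variation of length gives
\begin{equation}\label{firstvar}
L'(r)=\ell\,\bar k(r)+O(e^{-2r}),
\end{equation}
so $\bar k\gtrsim e^{-r}$ for large $r$. Let $B=O(e^{-r})$ be the solution of $\partial_\theta^2B=\bar k-k$ with mean zero. The tangential Hessian of $r+B$ on its level circles is
\[
k+\partial_\theta^2B+O(e^{-2r})=\bar k+O(e^{-2r}).
\]
Replacing $r$ by $r+B$, we get the first inequality. By \eqref{firstvar}, the new circles still satisfy \eqref{length}.

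Next, replace $\theta$ by the parameter proportional to arclength on each circle, measured from $\theta=0$. This changes $\theta$ by $O(e^{-r})$. Now $g_{\theta\theta}=(L/\ell)^2$, so $g^{\theta\theta}=(\ell/L)^2+O(e^{-2r})$. The second inequality follows from \eqref{length}.
\end{proof}

\subsection{Estimate on compact sets}
The following virial estimate is standard.
\begin{lemma}\label{virial}
On a complete surface of bounded geometry, let $\phi$ be a smooth convex function whose derivatives of positive order are bounded. Let $\chi_0\in C_0^\infty$ be supported where $\Hess\phi>0$, and let $u=e^{it\Delta_g}u_0$. Then
\begin{equation}\label{half}
\|\chi_0u\|_{L^2([-2,2];H^{1/2})}\lesssim\|u_0\|.
\end{equation}
If $u_0$ is spectrally supported where $\sqrt{-\Delta_g}\in[\la/2,2\la]$, with $\la\ge1$, then
\begin{equation}\label{dyadic}
\|\chi_0u\|_{L^2([-2,2];H^j)}\lesssim\la^{j-1/2}\|u_0\|,\qquad j=0,1.
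\end{equation}
\end{lemma}
\begin{proof}
Take $\|u_0\|=1$ with the stated spectral support. The identity
\[
\frac d{dt}\operatorname{Im}\int\bar u\,\nabla\phi\cdot\nabla u=2\int\Hess\phi(\nabla u,\nabla\bar u)-\frac12\int(\Delta_g^2\phi)|u|^2
\]
shows that $\|\chi_1\nabla u\|_2^2\lesssim\la$ for every cutoff $\chi_1$ of the same type as $\chi_0$. This bound also applies to $\tilde u=\la^2(-\Delta_g)^{-1}u$. Hence
\[
\la^2\|\chi_0u\|_2^2=\int_{-2}^2\langle\nabla(|\chi_0|^2u),\nabla\tilde u\rangle\,dt\lesssim\la,
\]
and \eqref{dyadic} follows. A dyadic decomposition and real interpolation between $j=0$ and $j=1$ give \eqref{half}.
\end{proof}

On $M$, take $\phi=\Phi(r)$, where $\Phi'=e^{-1/(r-R_0)}$ for $r>R_0$, and extend $\phi$ by zero. If a vector $X$ has normal and tangential components $X_1$ and $X_2$, then \eqref{eq:coord} and $\Hess r=O(e^{-r})$ give
\[
\Hess\phi(X,X)\ge\Phi'(r)\Big[\big(c(r-R_0)^{-2}-Ce^{-r}\big)X_1^2+\tfrac c2e^{-r}X_2^2\Big].
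\]
After increasing $R_0$, this is positive definite for $r>R_0$. Thus Lemma~\ref{virial} applies to every $\chi_0\in C_0^\infty(\{r>R_0\})$, whatever the trapped set is.

\subsection{Estimate near the turning points}
We now move the solution to $\Cy$. Label $r,\theta$ by $1,2$, and put
\[
a^{ij}=\chi(r-R_0)(g^{ij}-\delta^{ij}),\qquad H=D_r^2+D_\theta^2+\sum_{i,j}D_ia^{ij}D_j.
\]
For $r\ge R_0+1$, the operator $H$ differs from $(\det g)^{1/4}(-\Delta_g)(\det g)^{-1/4}$ by a bounded potential. Let $R\ge R_0+10$ be large, and let $\eta\in C_0^\infty((-2,2))$ equal one on $[0,1]$. For $u_0$ as in \eqref{dyadic}, with $\|u_0\|=1$, define
\[
w=\eta(t)\chi(r-R)(\det g)^{1/4}e^{it\Delta_g}u_0.
\]
By \eqref{dyadic},
\begin{equation}\label{weq}
(D_t+H)w=f_1+f_2,\qquad\|f_1\|_2\lesssim\la^{1/2},\qquad\|f_2\|_2\lesssim1,
\end{equation}
where $f_1$ is supported in $R\le r\le R+1$.

Smooth spectral cutoffs on a surface of bounded geometry are semiclassical pseudodifferential operators; see \cite[Proposition 2.1]{BGT} and \cite[Section 4]{HSTZ}. Therefore, for some $\varpi\in C_0^\infty(\R^2\setminus0)$ independent of $R$,
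\begin{equation}\label{freq}
w=\varpi(D/\la)w+O(\la^{-\infty})
\end{equation}
in every spatial Sobolev norm, uniformly in $t$. Fix a dyadic number $K_1\sim\la$ such that $K_1\ge\la$ and $\la\supp\varpi$ lies in the ball of radius $K_1$. From now on, $K$ runs over the dyadic numbers in $[1,K_1]$, and
\[
r_K=2\log(\la/K).
\]

\begin{proposition}\label{turn}
Let $R$ be sufficiently large. Let $\psi\in C_0^\infty(\R)$, and let $m_K(x,\theta)$ vanish for $x\le-C$ and be $O(e^{-x/2})$, uniformly in $K$. Then, for $j=0,1,2$,
\[
\sum_KK\,\big\|\psi(D_r/K)\,m_K(r-r_K,\theta)\,(D_\theta/\la)^jw\big\|_2^2\lesssim1.
\]
\end{proposition}
\begin{proof}
Let $\xi$ be dual to $r$, and put
\[
\kappa=\la e^{-r/2},\qquad\Lambda=(1+\xi^2+\kappa^2)^{1/2}.
\]
Write $\sigma\in S^m$ if $|\partial_r^\alpha\partial_\xi^\beta\sigma|\lesssim\Lambda^{m-\beta}$, with $\theta$ treated as a parameter. Let $\Op$ be the Weyl quantization in $r$, with its kernel cut off smoothly and evenly to $|r-r'|\le1$. On an interval of bounded length, $\kappa$ is comparable to a constant. There, the composition formula, $L^2$ boundedness and the sharp G\aa rding inequality for systems hold uniformly in that constant \cite[Sections 18.5, 18.6]{Ho}. A partition of unity at unit scale gives them on the line. Only the values of the symbols for $r\ge R-5$ will matter.

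Let $B=\Op(\xi/\Lambda)$. This operator is bounded and commutes with $D_\theta$. We integrate the derivative of $\langle Bw,w\rangle$ in time. By \eqref{weq} and \eqref{dyadic},
\begin{equation}\label{comm}
\Big|\int\langle i[H,B]w,w\rangle\,dt\Big|\lesssim\|f_1\|_2\|\mathbf 1_{r\le R+2}\,w\|_2+\|f_2\|_2\|w\|_2\lesssim1.
\end{equation}
With $w'=D_\theta w/\la$, the integrand equals
\[
\langle\Op(b_0)w,w\rangle+2\operatorname{Re}\langle\Op(b_1)w,w'\rangle+\langle\Op(b_2)w',w'\rangle+O(1).
\]
Here $b_0,b_1,b_2\in S^1$ are the Poisson brackets of $(1+a^{11})\xi^2$, $\la a^{12}\xi$ and $\la^2a^{22}$ with $\xi/\Lambda$. We have
\[
\partial_r(\xi/\Lambda)=\frac{\xi\kappa^2}{2\Lambda^3},\qquad\partial_\xi(\xi/\Lambda)=\frac{1+\kappa^2}{\Lambda^3}.
\]
Using the second inequality in \eqref{eq:coord}, we find for large $r$ that
\[
b_0\ge\frac{\xi^2\kappa^2}{2\Lambda^3}-C,\qquad b_2\ge\frac{c\kappa^4}{\Lambda^3},\qquad|b_1|\le Ce^{-r/2}\frac{|\xi|\kappa^3}{\Lambda^3}+C.
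\]
If $R$ is large, the off-diagonal term is absorbed by the diagonal ones, up to a bounded error. The G\aa rding inequality and \eqref{comm} now give
\begin{equation}\label{two}
\|\Op(\xi\kappa\Lambda^{-3/2})w\|_2+\|Ew'\|_2\lesssim1,\qquad E=\Op\big(\chi(r-R+3)\kappa^2\Lambda^{-3/2}\big).
\end{equation}

We next replace $w'$ by $w$. By \eqref{freq}, there are $\mu_1,\mu_2\in C_0^\infty(\R^2)$ with
\[
w=\mu_1(D/\la)\la^{-1}D_rw+\mu_2(D/\la)w'+O(\la^{-\infty}).
\]
The operators $E$ and $[D_r,E]$ have norm $O(\la^{1/2})$, so $[E,\mu_i(D/\la)]=O(\la^{-1/2})$. Also, $\la^{-1}ED_rw=e^{-r/2}\Op(\xi\kappa\Lambda^{-3/2})w+O(1)$ in $L^2$. Thus \eqref{two} implies $\|Ew\|_2\lesssim1$. Since $\kappa^2/\Lambda=(\xi^2\kappa^2+\kappa^4)/\Lambda^3$ modulo $S^0$, we obtain
\begin{equation}\label{main-sm}
\int\langle\Op(\kappa^2/\Lambda)w_j,w_j\rangle\,dt\le C,\qquad w_j=(D_\theta/\la)^jw,
\end{equation}
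for $j=0$. The cases $j=1,2$ follow from \eqref{freq}, because $\Op(\kappa^2/\Lambda)+C$ is nonnegative and commutes with $D_\theta$.

Finally, we may take $m_K$ real, and we abbreviate $m=m_K(r-r_K,\theta)$. By the symmetry of the product,
\[
Km\,|\psi|^2(D_r/K)\,m=\Op\big(Km^2|\psi(\xi/K)|^2\big)+O(K^{-1})
\]
on $L^2$. On the support of this symbol, $K\gtrsim\Lambda$ and $m^2\lesssim\kappa^2/K^2$. The sum of the symbols over $K$ therefore belongs to $S^1$ and is $O(\kappa^2/\Lambda)$. The G\aa rding inequality and \eqref{main-sm} complete the proof.
\end{proof}

\section{Strichartz estimates}
\subsection{Construction of background operators}
We first state the semiclassical estimate. Let $0<h\le1$ and $x=(x_1,x_2)\in\Cy$. Consider symmetric differential operators
\[
P(s)=p(s,x,hD)+hp_1(s,x,hD),\qquad p=|\xi|^2+V(s,x,\xi),
\]
where $V$ is a real polynomial in $\xi$ of degree at most two, and $p_1$ has degree at most one. We assume the following, uniformly in $s$ and $h$.

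\smallskip
\noindent(P1) The coefficients of $V$ and $p_1$, and all their $x$ derivatives, are continuous in $s$ and are $O(e^{-|x_1|})$.

\noindent(P2) $\partial_\xi^2p\ge cI$ for some $c>0$.

\noindent(P3) The coefficients of the terms of $V$ of degree one and two are Lipschitz in $s$.

\smallskip
\noindent No bound is assumed on $\partial_sV(s,x,0)$.

\begin{proposition}\label{semi}
Let $\Omega\subset\R^2$ be compact. Suppose that $v$ is supported in $|s|\le2/h$, that its spatial Fourier transform is supported in $h^{-1}\Omega$, and that $(hD_s+P)v=h(G+G')$. Put
\[
N=\|\langle x_1\rangle G\|_2+\|G'\|_{L^1L^2}+\|e^{-|x_1|/2}v\|_2.
\]
\begin{enumerate}
\item[(a)] For every $\chi_0\in C_0^\infty(\R)$, we have $\|\chi_0(x_1)v\|_4\lesssim h^{-1/4}N$.
\item[(b)] If $|\xi_1|\ge1/2$ on $\Omega$, then $\|\mathbf 1_{x_1\ge A-1}\,v\|_4\lesssim h^{-1/4}N$. Here $A\ge10$ depends only on $\Omega$ and the constants in \textup{(P1)} and \textup{(P2)}.
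\end{enumerate}
\end{proposition}

Let $\psi\in C_0^\infty(\R)$. Let $\zeta\in C^\infty(\R)$ vanish near $-\infty$ and be constant near $+\infty$. Write $x_1=r-r_K$, and define
\[
v_K=\psi(D_r/K)\,\zeta(x_1)\,w.
\]
We consider three cases.

\smallskip
\noindent(A) $\zeta$ has compact support.

\noindent(B) $\supp\psi\subset\{1/2\le|\xi|\le2\}$ and $\supp\zeta\subset[A,\infty)$.

\noindent(C) $K$ takes only the value $1$.

\smallskip
The background operator $H_K$ is obtained from $H$ by multiplying each $a^{ij}$ by $\chi(x_1+C_0)$. We choose $C_0$ so that this factor is one near $\supp\zeta$, and we take $C_0=1$ in case (B). Since $e^{-r}=(K/\la)^2e^{-x_1}$ and $K\lesssim\la$, we can write
\begin{equation}\label{HK}
H_K=D_r^2+D_\theta^2+K^2\sum_{1\le i+j\le2}c_{ij}(x_1,\theta)(D_r/K)^i(D_\theta/\la)^j,
\end{equation}
where
\begin{equation}\label{cij}
c_{ij}=O\big((K/\la)^ie^{-|x_1|}\big)\ \text{ if }i+j=2,\qquad c_{ij}=O\big(K^{-1}e^{-|x_1|}\big)\ \text{ if }i+j=1.
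\end{equation}

Choose $\alpha\in C_0^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\alpha(\cdot-n)=1$, and put
\[
\Pi_n=\alpha(D_\theta/K-n),\qquad v_{K,n}=\Pi_nv_K.
\]
We keep only the indices $|n|\le C\la/K$. By \eqref{freq}, the sum of the remaining blocks is $O(\la^{-\infty})$ in $L^4$.

\begin{lemma}\label{source}
In each of the three cases, $(D_t+H_K)v_{K,n}=F_{K,n}+F'_{K,n}$, where the numbers
\[
N_{K,n}=K^{-1/2}\|\langle x_1\rangle F_{K,n}\|_2+\|F'_{K,n}\|_2+K^{1/2}\|e^{-|x_1|/2}v_{K,n}\|_2
\]
satisfy $\sum_{K,n}N_{K,n}^2\lesssim1$.
\end{lemma}
\begin{proof}
Abbreviate $\psi=\psi(D_r/K)$. Since $H=H_K$ near $\supp\zeta$,
\[
(D_t+H_K)v_K=F_K+F_K',\qquad F'_K=\psi\zeta f_2,\qquad F_K=\psi\zeta f_1+\psi[H,\zeta]w+[H_K,\psi]\zeta w.
\]
We have $\sum_K\|F'_K\|_2^2\lesssim1$, by bounded overlap in space in case (A) and in frequency in case (B). The term $\psi\zeta f_1$ is nonzero only if $K\sim\la$, and then $\|\langle x_1\rangle\psi\zeta f_1\|_2\lesssim K^{1/2}$.

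Expand the two commutators to first order in $K^{-1}$. By \eqref{HK} and \eqref{cij}, they are a finite sum of terms
\[
K\psi_1(D_r/K)\,m(x_1,\theta)\,(D_\theta/\la)^jw,\qquad\psi_1\in C_0^\infty,\quad m=O(e^{-x_1}),
\]
with $m$ supported in $\supp\zeta$, plus a remainder which is $O(1)$ in $\langle x_1\rangle^{-1}L^2$. Multiplication by $x_1$ preserves this form, with $m=O(e^{-x_1/2})$, because
\begin{equation}\label{weight}
x_1\psi_1(D_r/K)=\psi_1(D_r/K)\,x_1+iK^{-1}\psi_1'(D_r/K).
\end{equation}
Proposition~\ref{turn} and $\sum_KK^{-1}\lesssim1$ give $\sum_KK^{-1}\|\langle x_1\rangle F_K\|_2^2\lesssim1$. In the same way, we can move the weight $e^{-\langle x_1\rangle/2}$ past a multiplier at scale $K$ with an error $O(K^{-1})$. This gives
\begin{equation}\label{vsm}
\sum_KK\,\|e^{-|x_1|/2}(D_r/K)^i(D_\theta/\la)^jv_K\|_2^2\lesssim1,\qquad i+j\le2.
\end{equation}

Now set $F'_{K,n}=\Pi_nF'_K$ and $F_{K,n}=\Pi_nF_K+[H_K,\Pi_n]v_K$. For a smooth function $c$ on $\T$,
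\[
\sum_n\|[c,\Pi_n]f\|_{L^2(\T)}^2\lesssim K^{-2}\|c\|_{C^3}^2\|f\|_{L^2(\T)}^2.
\]
This follows by expanding $c$ in a Fourier series and using $\sum_n|\alpha(y+z-n)-\alpha(y-n)|^2\lesssim z^2$. Apply this to $c_{ij}(x_1,\cdot)$ for each $x_1$. Since $\langle x_1\rangle e^{-|x_1|}\lesssim e^{-|x_1|/2}$, the last commutator is controlled by \eqref{vsm}. So is the third term of $N_{K,n}$.
\end{proof}

\begin{lemma}\label{oneblock}
In each of the three cases, $\sum_{K,n}\|v_{K,n}\|_4^2\lesssim1$.
\end{lemma}
\begin{proof}
The energy inequality and Bernstein's inequality give
\begin{equation}\label{crude}
\|v_{K,n}\|_{L^\infty L^4}\lesssim K^{1/2}\|v_{K,n}\|_{L^\infty L^2}\lesssim KN_{K,n}.
\end{equation}
This settles case (C). In the other cases, let $m_0$ be a point of $(2\pi/\ell)\mathbb Z$ nearest to $nK$, so that $|m_0|\lesssim\la$. Put
\[
h=1/K,\qquad s=Kt,\qquad x_2=\theta-2m_0t,\qquad v_{K,n}=e^{i(m_0\theta-m_0^2t)}v(s,x).
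\]
Then $D_t+H_K$ becomes $K^2(hD_s+P)$, with
\[
V=\sum_{i+j=2}c_{ij}\Big(x_1,x_2+\frac{2m_0s}K\Big)\,\xi_1^i\,\Big(\frac{m_0}\la+\frac K\la\xi_2\Big)^j.
\]
Condition (P1) follows from \eqref{cij}. The quadratic part of $p$ is a convex combination of $g^{ij}$ and $\delta^{ij}$, which gives (P2). Every coefficient of $V$ of positive degree is $O(K/\la)$, while a derivative in $s$ costs $O(\la/K)$. This gives (P3).

In case (B), we may take $\Omega=\{1/2\le|\xi_1|\le2,\ |\xi_2|\le1+\pi/\ell\}$. Neither $\Omega$ nor the constants in (P1) and (P2) depend on $A$ or $R$. We therefore fix $A$ by Proposition~\ref{semi}, and then fix $R\ge A+10$.

Changing variables shows that $N\lesssim N_{K,n}$ and $\|v_{K,n}\|_4=h^{1/4}\|v\|_4$. Let $\Sigma$ be the set where $x_1$ is within distance one of $\supp\zeta$. Proposition~\ref{semi} gives $\|\mathbf 1_\Sigma v_{K,n}\|_4\lesssim N_{K,n}$. Outside $\Sigma$, the decay of the kernel of $\psi(D_r/K)$ and Bernstein's inequality in $\theta$ give
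\[
\|\mathbf 1_{\Sigma^c}v_{K,n}\|_{L^2L^4}\lesssim K^{-10}\|\Pi_nw\|_2.
\]
Interpolating with \eqref{crude}, we get $\|\mathbf 1_{\Sigma^c}v_{K,n}\|_4^2\lesssim N_{K,n}^2+K^{-18}\|\Pi_nw\|_2^2$. These bounds are summable by Lemma~\ref{source}.
\end{proof}

\subsection{Summation over angular frequencies}
We use the $L^4$ biorthogonality of arcs of a parabola, which goes back to Fefferman \cite{F}. Since the angular momentum is not conserved, we need a version which allows Fourier support far from the parabola.

\begin{lemma}\label{biorth}
Let $K\ge1$. Suppose that the spatial frequencies $(\xi,m)$ of $v_n$ satisfy $|\xi|\lesssim K$ and $|m-nK|\le K$, and that $(D_t+D_\theta^2)v_n=K^2z_n+f_n$ on $\R\times\Cy$. Then
\[
\Big\|\sum_nv_n\Big\|_4^2\lesssim\sum_n\big(\|v_n\|_4^2+\|z_n\|_4^2+K^{-2}\|f_n\|_2^2\big).
\]
\end{lemma}
\begin{proof}
Let $\tau$ be dual to $t$. Split $v_n=\sum_{k\ge0}v_n^k$ smoothly, with $|\tau+m^2|\lesssim K^2$ for $k=0$ and $|\tau+m^2|\sim2^kK^2$ for $k\ge1$. In the variables $m'=m-nK$ and $\tau'=\tau+2nKm'+n^2K^2$, we have $\tau+m^2=\tau'+m'^2$. Hence these multipliers, localized to the $n$th block, are uniformly smooth bump functions of $(\xi/K,m'/K,\tau'/(2^kK^2))$. The same is true after multiplication by $2^kK^2/(\tau+m^2)$ when $k\ge1$. They are therefore uniformly bounded on $L^4$, and have norm $O((2^kK^4)^{1/4})$ from $L^2$ to $L^4$. It follows that $\|v_n^0\|_4\lesssim\|v_n\|_4$ and
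\[
\|v_n^k\|_4\lesssim2^{-k}\|z_n\|_4+2^{-3k/4}K^{-1}\|f_n\|_2,\qquad k\ge1.
\]

If $(\tau,m)=(\tau_1+\tau_2,m_1+m_2)$ is a frequency of $v_n^kv_{n'}^k$, then
\[
2\tau+m^2=-(m_1-m_2)^2+O(2^kK^2).
\]
So $(\tau,m)$ determines $n+n'$ up to $O(1)$, and $|n-n'|$ up to $O(2^{k/2})$. By Plancherel's theorem and H\"older's inequality,
\[
\Big\|\sum_nv_n^k\Big\|_4^4\lesssim2^{k/2}\sum_{n,n'}\|v_n^kv_{n'}^k\|_2^2\le2^{k/2}\Big(\sum_n\|v_n^k\|_4^2\Big)^2.
\]
Take fourth roots and sum in $k$.
\end{proof}

By \eqref{HK} and Bernstein's inequality, $z_n=-K^{-2}(H_K-D_\theta^2)v_{K,n}$ satisfies $\|z_n\|_4\lesssim\|v_{K,n}\|_4$. With $f_n=F_{K,n}+F'_{K,n}$, Lemmas~\ref{source}--\ref{biorth} give
\begin{equation}\label{sumK}
\sum_K\|v_K\|_4^2\lesssim1\qquad\text{in cases (A), (B) and (C).}
\end{equation}

\subsection{Proof of Theorem~\ref{ext}}
By interpolation with the conservation of mass, it is enough to take $p=q=4$. Let $\psi_0\in C_0^\infty((-2,2))$ equal one on $[-1,1]$. Put $S_K=\psi_0(D_r/K)$ and $\chi_K=\chi(r-r_K-A)$. Since $r_{K_1}\le0$ and $R\ge A+10$, we have $\chi_{K_1}w=w$. By \eqref{freq} and telescoping,
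\[
w=S_1\chi_1w+\sum_{K\ge2}(S_K-S_{K/2})\chi_Kw+\sum_{K\ge2}S_{K/2}(\chi_K-\chi_{K/2})w+O(\la^{-\infty}).
\]
The first term is case (C). The terms of the first sum are of type (B), so that sum is $O(1)$ in $L^4$ by \eqref{sumK} and the Littlewood--Paley inequality in $r$. The terms $v_K$ of the second sum are of type (A). By \eqref{weight}, $(r-r_K)v_K$ is a combination of two such terms with bounded coefficients. Since $\sum_K\langle r-r_K\rangle^{-2}\lesssim1$, the Cauchy--Schwarz inequality and \eqref{sumK} give
\[
\Big\|\sum_Kv_K\Big\|_4^2\lesssim\sum_K\|\langle r-r_K\rangle v_K\|_4^2\lesssim1.
\]
Thus $\|w\|_4\lesssim1$.

For general $u_0$, we use a dyadic spectral decomposition. The low frequencies are handled by Sobolev embedding. By \eqref{freq}, the functions $w$ associated with the other pieces are summed by the Littlewood--Paley inequality on $\Cy$. This proves \eqref{eq:ext} on $\{r\ge R+1\}$ in each end.\qed

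\subsection{Proof of Theorems~\ref{glob} and \ref{nls}}
We recall two results. Let $\tilde M$ be a complete surface which is exactly conic outside a compact set. Then
\begin{equation}\label{conic}
\|e^{it\Delta_{\tilde g}}f\|_{L^4([0,1]\times\tilde M)}\lesssim\|f\|
\end{equation}
if $\tilde M$ is nontrapping, by the main theorem of \cite{HTW}. The same estimate holds if $\tilde M$ satisfies condition (2) of Theorem~\ref{glob}, by \cite[Theorem 1]{Z}. The further hypotheses at infinity in \cite{Z} are automatic for exact cones.

\begin{proof}[Proof of Theorem~\ref{glob}]
Choose a compact domain $M_2$ with strictly convex boundary, which contains $M_1$ in its interior. In case (1), we bound it by level circles of $r$, which are convex by Lemma~\ref{coord}. In case (2), we use level circles of $\rho$. If $y$ is the distance from $M_2$, then $g=dy^2+f^2d\theta^2$ with $\partial_yf>0$ on a collar $0\le y\le y_0$.

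We attach a conic end by interpolating the warping function, as is done for a hyperbolic end in \cite[Section 2.1]{Z}. Let $b(y)=\chi(2y/y_0-1)$, let $C\ge\max f$ on the collar, and put
\[
\tilde f=(1-b)f+bC(1+y),\qquad y\ge0.
\]
Then
\[
\partial_y\tilde f=(1-b)\partial_yf+bC+b'\big(C(1+y)-f\big)>0.
\]
The resulting surface $\tilde M$ agrees with $M$ for $y\le y_0/2$. Along any geodesic in its ends, $\ddot y\ge0$, with strict inequality unless the geodesic is radial. So $\tilde M$ is nontrapping in case (1). In case (2), it again satisfies (2). Hence \eqref{conic} holds. Moreover, Lemma~\ref{virial} applies on $\tilde M$ to cutoffs supported in $y>0$, with $\phi=\Phi(y)$ and $\Phi'=e^{-1/y}$.

Let $\chi_0$ equal one on $M_2\cup\{y\le y_0/8\}$ and vanish for $y\ge y_0/4$. With $u=e^{it\Delta_g}u_0$, we have on $\tilde M$
\[
(i\partial_t+\Delta_{\tilde g})\chi_0u=[\Delta_g,\chi_0]u.
\]
By \eqref{half} on $M$, the right side is $O(\|u_0\|)$ in $L^2H^{-1/2}$. The dual of \eqref{half} on $\tilde M$, together with \eqref{conic} and the Christ--Kiselev lemma \cite{CK}, gives $\|\chi_0u\|_{L^4([0,1]\times M)}\lesssim\|u_0\|$. Theorem~\ref{ext} controls $(1-\chi_0)u$. Interpolation gives the other exponents.
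\end{proof}

\begin{proof}[Proof of Theorem~\ref{nls}]
By \eqref{eq:glob}, duality and the Christ--Kiselev lemma, the Duhamel operator maps $L^{4/3}_{t,x}$ to $L^4_{t,x}\cap C_tL^2$ on subintervals of $[-1,1]$, with uniform norm. Also,
\[
\||u|^2u-|v|^2v\|_{4/3}\lesssim(\|u\|_4^2+\|v\|_4^2)\|u-v\|_4.
\]
The contraction principle therefore applies on any such interval on which $\|e^{it\Delta_g}u_0\|_4$ is small. This gives existence and Lipschitz dependence. Uniqueness follows from the same inequality on short intervals. If $\|u_0\|$ is small, the interval can be taken to be $[-1,1]$. For a source $F\in L^{4/3}$, the identity $\|u(t)\|^2=\|u_0\|^2+2\operatorname{Im}\int_0^t\langle F,u\rangle$ holds by density. Hence the mass is conserved, and we can iterate.
\end{proof}

\section{Semiclassical estimates}
It remains to prove Proposition~\ref{semi}. The energy inequality gives
\begin{equation}\label{energy}
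\|v\|_{L^\infty L^2}\lesssim h^{-1/2}N.
\end{equation}
By Bernstein's inequality, we may therefore assume that $h$ is small. Fix $a\in C_0^\infty(\R^2)$ equal to one near $\Omega$. In case (b), we take $\supp a\subset\{|\xi_1|>1/4\}$.

\subsection{Construction of the parametrix}
We use a short-time WKB phase in case (a). In case (b), we use a time-dependent form of the Isozaki--Kitada phase, as in \cite{BT}. Neither construction differentiates the coefficients in $s$.

\begin{lemma}\label{phase}
For $\xi$ near $\supp a$, the equation $\partial_sS+p(s,x,\nabla_xS)=0$ has solutions
\[
S=x\cdot\xi-s|\xi|^2+\varphi(s,x,\xi),
\]
with $\varphi$ periodic in $x_2$, in the following regions.
\begin{enumerate}
\item[(a)] For any $s_0$ and small $\delta$, in $|s-s_0|\le\delta$, with $|\partial_{x,\xi}^\beta\varphi|\le C_\beta\delta$.
\item[(b)] For large $A$, in $x_1\ge A-5$, with $|\partial_{x,\xi}^\beta\varphi|\le C_\beta e^{-x_1}$.
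\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the method of characteristics with $\varphi(s_0)=0$. For (b), suppose $\xi_1\ge1/8$. For $\sigma\ge s$, we seek the bicharacteristic $(X,\xi+Z)$ with $X(s)=x$ and $Z(\infty)=0$. Writing $X=x+2(\sigma-s)\xi+Y$, we must solve
\[
Y(\sigma)=\int_s^\sigma(2Z+\partial_\xi V)\,d\sigma',\qquad Z(\sigma)=\int_\sigma^\infty\partial_xV\,d\sigma',
\]
where $V$ is evaluated at $(\sigma',X,\xi+Z)$. If $|Y|,|Z|\le1$, all $(x,\xi)$ derivatives of $V$ at this point are $O(e^{-x_1-(\sigma'-s)/4})$. For large $A$, the system is thus a contraction in the norm $\sup|Y|+\sup e^{(\sigma-s)/8}|Z|$. Differentiation in $(x,\xi)$ produces only powers of $\sigma'-s$, which the exponential absorbs. So $(Y,Z)$ and all its $(x,\xi)$ derivatives are $O(e^{-x_1})$ in this norm. Put
\[
\varphi=\int_s^\infty\big(p-|\xi|^2-Z\cdot\dot X\big)\,d\sigma=\int_s^\infty\big(V-Z\cdot\partial_\xi V-|Z|^2\big)\,d\sigma.
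\]
The first variation of the action gives $\nabla_x\varphi=Z(s)$ and $\partial_s\varphi=|\xi|^2-p(s,x,\xi+Z(s))$. The second integral gives the bounds. For $\xi_1<0$, we integrate toward $-\infty$ instead.
\end{proof}

Write $\varepsilon$ for $\delta$ or $e^{-A}$, respectively. This is a small fixed constant. For an amplitude $c(s,x,\xi)$ supported in the domain of $S$, with bounded $(x,\xi)$ derivatives, define
\[
W_c(s)f(x)=(2\pi h)^{-2}\int_{\R^2}\int_{\R^2}e^{i((x-y)\cdot\xi+\varphi(s,x,\xi))/h}c(s,x,\xi)f(y)\,d\xi\,dy.
\]
Here functions on $\Cy$ are viewed as periodic functions on $\R^2$. The kernel is $O((h/|x-y|)^\infty)$ for $|x-y|\ge1$. Hence the calculus of Fourier integral operators close to the identity, as used in \cite{BT}, applies on $\Cy$. In particular, $W_c$ and $W_c^*$ are bounded on $L^2$ with any polynomial weight in $x_1$, and $\|W_c\|_{L^2\to L^4}\lesssim h^{-1/2}$.

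Take $b=a(\xi)$ in case (a), and $b=\chi(x_1-A+4)a(\xi)$ in case (b). Put
\[
U(s)=e^{ish\Delta},\qquad J(s)=W_b(s)U(s).
\]
Since $P$ is a differential operator and $S$ solves the eikonal equation,
\begin{equation}\label{intertwine}
(hD_s+P)J=hW_cU.
\end{equation}
Here $c=O(1)$ in case (a). In case (b), $c=O(e^{-x_1})$, because each term of $c$ contains $p_1$, a second $x$ derivative of $\varphi$, or an $x$ derivative of $b$.

\begin{lemma}\label{kernel}
The kernel of $J(s)J(s')^*$ on $\Cy$ is $O\big(h^{-1}(1+|s-s'|^{-1})\big)$. Consequently, if $|I|\le1$ and $J$ is defined on $I$, then
\begin{equation}\label{unit}
\|Jf\|_{L^4(I\times\Cy)}\lesssim h^{-1/4}\|f\|.
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=s-s'$. The kernel is the sum, over the lifts of $y$ to $\R^2$, of
\begin{equation}\label{osc}
(2\pi h)^{-2}\int e^{i\Theta/h}\,b(x,\xi)\overline{b(y,\xi)}\,d\xi,\qquad\Theta=S(s,x,\xi)-S(s',y,\xi).
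\end{equation}
The eikonal equation gives
\[
\Theta=(x-y)\cdot\xi+\big[\varphi(s,x,\xi)-\varphi(s,y,\xi)\big]-\int_{s'}^sp(\sigma,y,\nabla_xS(\sigma,y,\xi))\,d\sigma.
\]
All $\xi$ derivatives of the bracket are $O(\varepsilon|x-y|)$. Those of the integral are $O(|\tau|)$, and its Hessian is $\int_{s'}^s(\partial_\xi^2p+O(\varepsilon))\,d\sigma$.

If $|x-y|\ge C_1|\tau|$ with $C_1$ large, then $|\nabla_\xi\Theta|\gtrsim|x-y|$, and \eqref{osc} is $O(h^{-2}\langle(x-y)/h\rangle^{-\infty})$. These lifts contribute $O((h|\tau|)^{-1})$ in total. There are $O(1+|\tau|)$ other lifts. For each of them, $\Theta/\tau$ has bounded derivatives and, by (P2), a uniformly definite Hessian. Stationary phase bounds \eqref{osc} by $C(h|\tau|)^{-1}$. This proves the kernel bound.

For $|\tau|\le1$, interpolation gives $\|J(s)J(s')^*\|_{L^{4/3}\to L^4}\lesssim(h|\tau|)^{-1/2}$. The Hardy--Littlewood--Sobolev inequality then yields \eqref{unit}.
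\end{proof}

\subsection{Estimate on long time intervals}
\begin{proposition}\label{long}
In case \textup{(b)}, we have $\|Jf\|_{L^4([-2/h,2/h]\times\Cy)}\lesssim h^{-1/4}\|f\|$.
\end{proposition}
\begin{proof}
Let $\|f\|=1$ and $T=10\log(1/h)$. For $x_1\ge T$ we have $\varphi=O(h^{10})$. Hence $\chi(x_1-T)(W_b-a(hD))$ is $O(h^8)$ from $L^2$ to $L^4$. In the region $x_1\ge T+1$, the proposition is therefore \eqref{TT} after the substitution $t=hs$.

Suppose next that $x_1,y_1\in[A-4,T+1]$ and $|\tau|\ge10T$. Since $|\xi_1|\ge1/4$,
\[
|\partial_{\xi_1}\Theta|=|x_1-y_1-2\tau\xi_1+O(\varepsilon)|\gtrsim|\tau|.
\]
The kernel of $J(s)J(s')^*$ is then $O((h/|\tau|)^\infty)$. By a $TT^*$ argument, it is enough to prove that $u=Jf$ satisfies
\begin{equation}\label{logtime}
\int_{I\times\Cy}|u|^4\lesssim h^{-1}\qquad\text{whenever }|I|=T.
\end{equation}

\noindent(i) \emph{Large values.} We use the level set argument of Bourgain \cite{B}. Let $E\subset I\times\Cy$ be the set where $|u|>h^{-3/5}$, and put $Y=\|u\|_{L^4(E)}$. We may assume $Y>0$. The function $z=Y^{-3}\mathbf 1_E|u|^2u$ satisfies
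\[
\langle u,z\rangle=Y,\qquad\|z\|_{4/3}=1,\qquad\|z\|_1\le h^{3/5}Y.
\]
Split $JJ^*$ into the parts $|\tau|\le1$ and $|\tau|>1$. Lemma~\ref{kernel} gives
\[
Y^2\le\langle JJ^*z,z\rangle\lesssim h^{-1/2}+h^{-1}\|z\|_1^2\le h^{-1/2}+h^{1/5}Y^2.
\]
Thus $Y^4\lesssim h^{-1}$.

\smallskip
\noindent(ii) \emph{One frequency square.} For $k\in\mathbb Z^2$ with $|k|\le CT$, let
\[
\beta_k(\xi)=\alpha(T\xi_1-k_1)\alpha(T\xi_2-k_2),\qquad\xi_k=k/T,\qquad u_k=\beta_k(hD)u.
\]
If $C$ is large, $u_*=u-\sum_ku_k$ is $O(h^\infty)$ in $L^4(I\times\Cy)$. We claim that
\begin{equation}\label{narrow}
\sum_k\int_{I\times\Cy}|u_k|^4\lesssim h^{-1}.
\end{equation}
Let $J_k$ be defined like $J$, with amplitude $\beta_k(\nabla_xS)b$. The difference $\beta_k(hD)J-J_k$ is $O(hT^C)$ on $L^2$ and $O(h^{1/2}T^C)$ from $L^2$ to $L^4$. So we may replace $u_k$ by $J_kf$, and $\sum_k\|J_k(s)f\|^2\lesssim1$.

The amplitude of $J_k(s)J_{k'}(s')^*$ is a bump function at scale $1/T$, centered at a point $\xi_*$ which depends only on $s,x,k$. After rescaling $\xi$, the two arguments in Lemma~\ref{kernel} still bound the contribution of each lift by $C(h|\tau|)^{-1}$. Since $|\tau|\le T$, on the support of the amplitude we have
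\[
\nabla_\xi\Theta=x-y-2\tau\xi_*+O(1).
\]
Integration by parts shows that all but $O(1)$ of the lifts contribute $O(h^\infty)$ in total. The kernel on $\Cy$ is therefore $O((h|\tau|)^{-1})$ for all $s,s'\in I$, uniformly in $k,k'$. The proof of \eqref{unit}, applied on $\Cy\times\mathbb Z^2$, gives \eqref{narrow}.

\smallskip
\noindent(iii) \emph{Separated frequency squares.} In Subsection 4.3 we show that, for a fixed large $C_*$,
\begin{equation}\label{broad}
\int_{I\times\Cy}|u_ku_{k'}|^{7/4}\lesssim T^Ch^{-5/8}\qquad\text{if }|k-k'|\ge C_*.
\end{equation}
As in \cite{BG}, comparison with the largest of the $O(T^2)$ terms gives the pointwise bound
\[
|u|\lesssim|u_*|+\max_k|u_k|+T^2\max_{|k-k'|\ge C_*}|u_ku_{k'}|^{1/2}.
\]
Outside $E$ we have $|u|^4\le h^{-3/10}|u|^{7/2}$. Using this where the third term dominates, we get
\[
|u|^4\lesssim|u_*|^4+\sum_k|u_k|^4+T^7h^{-3/10}\sum_{|k-k'|\ge C_*}|u_ku_{k'}|^{7/4}\qquad\text{outside }E.
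\]
By \eqref{narrow} and \eqref{broad}, the integral of the right side is $O(h^{-1}+T^Ch^{-37/40})$. Together with (i), this proves \eqref{logtime}.
\end{proof}

\subsection{The bilinear estimate}
We recall Tao's theorem \cite[Corollary 1.3]{T}. If $f_1,f_2\in L^2(\R^2)$ have Fourier supports in $|\xi|\le\mu$ which are separated by $c\mu$, then
\begin{equation}\label{tao}
\|e^{it\Delta}f_1\,e^{it\Delta}f_2\|_{L^q(\R^3)}\le C_{c,q}\,\mu^{2-4/q}\|f_1\|\|f_2\|,\qquad q>5/3.
\end{equation}
We apply it on cubes of side $d=h^{1/2}$, and we sum over the cubes by a bilinear virial estimate in the spirit of Planchon and Vega \cite{PV}.

\begin{proof}[Proof of \eqref{broad}]
By \eqref{intertwine},
\[
(hD_s+P)u_k=hf_k,\qquad\|u_k\|_{L^\infty L^2}\lesssim1,\qquad\|f_k\|_{L^\infty L^2}\lesssim T^C.
\]

\noindent\emph{Step 1.} Let $e=(k-k')/|k-k'|$. Choose a real $\chi_0\in C_0^\infty(\{|z|<1\})$ equal to one for $|z|\le1/2$. Define the functions of $z=x-y\in\Cy$
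\[
\Psi=\chi_0(Tz)^2\arctan(z\cdot e/d),\qquad\gamma=\chi_0(Tz)\langle z\cdot e/d\rangle^{-1}.
\]
Then $\Psi$ is bounded, $|\nabla\Psi-d^{-1}\gamma^2e|\lesssim T$ and $|\nabla^2\Psi|\lesssim1/h$. For $F(s,x,y)=u_k(s,x)u_{k'}(s,y)$, we get
\[
\frac d{ds}\langle\Psi F,F\rangle=d^{-1}\operatorname{Re}\big\langle\gamma\,e\cdot\big(\partial_\xi p(s,x,hD_x)-\partial_\xi p(s,y,hD_y)\big)F,\gamma F\big\rangle+O(T^C).
\]
On $\supp\gamma$, conditions (P1) and (P2) give
\[
e\cdot\big(\partial_\xi p(s,x,\xi_k)-\partial_\xi p(s,y,\xi_{k'})\big)\ge(c|k-k'|-C)/T.
\]
On $F$, the operator $hD_x-\xi_k$ acts as $T^{-1}$ times a fixed bump function of $T(hD_x-\xi_k)$. Since $|\nabla\gamma|\lesssim1/d$, commuting it with $\gamma$ gives
\[
\|\gamma(hD_x-\xi_k)F\|\lesssim T^{-1}\|\gamma F\|+d.
\]
The same holds for $hD_y-\xi_{k'}$. As $\partial_\xi p$ is affine in $\xi$, for large $C_*$ we conclude that
\[
\frac d{ds}\langle\Psi F,F\rangle\ge(dT)^{-1}\|\gamma F\|^2-CT^C.
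\]
We integrate over $I$ and use $\langle\operatorname{dist}(x,y)/d\rangle^{-2}\lesssim\gamma^2+d^2T^2$. This gives
\begin{equation}\label{inter}
\int_I\iint\langle\operatorname{dist}(x,y)/d\rangle^{-2}|u_k(s,x)|^2|u_{k'}(s,y)|^2\,dx\,dy\,ds\lesssim dT^C.
\end{equation}

\noindent\emph{Step 2.} Tile $I\times\Cy$ by boxes $Q$ with sides comparable to $d$. Let $I_Q$ be the time interval of $Q$, and let $(s_Q,x_Q)$ be its center. We lift functions to $\R^2$, and put
\[
\omega_Q=\langle(x-x_Q)/d\rangle^{-10},\qquad e_{k,Q}=d\int_{I_Q}\|\omega_Qf_k\|^2ds,\qquad\mu_{k,Q}=\sup_{I_Q}\|\omega_Qu_k\|^2+e_{k,Q}.
\]
Since $u_k$ is band limited, $\|\omega_Q(hD)^\beta u_k\|\lesssim\|\omega_Qu_k\|$. Therefore
\[
\Big|\frac d{ds}\|\omega_Qu_k\|\Big|\lesssim d^{-1}\|\omega_Qu_k\|+\|\omega_Qf_k\|.
\]
By Gronwall's inequality, $\mu_{k,Q}\lesssim\|\omega_Qu_k(s)\|^2+e_{k,Q}$ for every $s\in I_Q$. Also, $\mu_{k,Q}\lesssim1$ and $\sum_Qe_{k,Q}\lesssim dT^C$. We average over $s\in I_Q$ and sum over $Q$. Using \eqref{inter} for the second bound, we obtain
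\begin{equation}\label{masses}
\sum_Q\mu_{k,Q}\lesssim T/d,\qquad\sum_Q\mu_{k,Q}\,\mu_{k',Q}\lesssim T^C.
\end{equation}

\noindent\emph{Step 3.} Let $\vartheta$ be a Schwartz function with compactly supported Fourier transform, such that $\vartheta_Q=\vartheta((x-x_Q)/d)$ has modulus at least one on $Q$. The semiclassical frequencies of $\vartheta_Qu_k$ lie within $O(d)\ll1/T$ of $\supp\beta_k$. Define
\[
P_Q=p(s,x_Q,0)+\big[p(s_Q,x_Q,hD)-p(s_Q,x_Q,0)\big].
\]
We have not frozen the term of degree zero in time. By (P1) and (P3), the coefficients of $P-P_Q$ are thus bounded by $C(d+|x-x_Q|)$ on $I_Q$. The commutator with $\vartheta_Q$ has size $h/d=d$. Hence
\[
h^{-1}\int_{I_Q}\|(hD_s+P_Q)\vartheta_Qu_k\|\,ds\lesssim\int_{I_Q}\big(d^{-1}\|\omega_Qu_k\|+\|\omega_Qf_k\|\big)ds\lesssim\mu_{k,Q}^{1/2}.
\]
By Duhamel's formula, $\vartheta_Qu_k$ is a superposition of time-truncated free waves for $P_Q$. These have the same frequency localization, and their total $L^2$ norm is $O(\mu_{k,Q}^{1/2})$.

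The term $p(s,x_Q,0)$ only contributes a factor of modulus one. A Galilean transformation and a linear change of variables, with bounded distortion by (P2), reduce the rest of $P_Q$ to $|hD|^2$. We can then use \eqref{tao} with $t=hs$, $q=7/4$ and $\mu\sim|k-k'|/(Th)$. By Minkowski's inequality,
\[
\int_Q|u_ku_{k'}|^{7/4}\lesssim T^Ch^{-1/2}(\mu_{k,Q}\,\mu_{k',Q})^{7/8}.
\]
Finally, H\"older's inequality and \eqref{masses} give
\[
\sum_Q(\mu_{k,Q}\,\mu_{k',Q})^{7/8}\le\Big(\sum_Q\mu_{k,Q}\,\mu_{k',Q}\Big)^{3/4}\Big(\sum_Q(\mu_{k,Q}\,\mu_{k',Q})^{1/2}\Big)^{1/4}\lesssim T^Cd^{-1/4}.
\]
Since $d^{-1/4}=h^{-1/8}$, this proves \eqref{broad}.
\end{proof}

\subsection{Proof of Proposition~\ref{semi}}
We begin with (b). By \eqref{intertwine} and the symmetry of $P$,
\[
\partial_s(J^*v)=iU(-s)\Gamma(s),\qquad\Gamma=W_b^*(G+G')-W_c^*v.
\]
Hence
\begin{equation}\label{duh}
W_b(s)W_b(s)^*v(s)=i\int_{-2/h}^sJ(s)U(-\sigma)\Gamma(\sigma)\,d\sigma.
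\end{equation}
The term $W_b^*G'$ is $O(N)$ in $L^1L^2$. Since $c=O(e^{-x_1})$, the other two terms of $\Gamma$ are $O(N)$ in $\langle x_1\rangle^{-1}L^2_{s,x}$. All three have semiclassical frequencies in $\supp a$. For a cutoff $\tilde a$ supported in $|\xi_1|\ge1/8$, Plancherel's theorem in $(s,x_2)$ gives
\[
\sup_{x_1}\|U(s)\tilde a(hD)f\|_{L^2_{s,x_2}}\lesssim\|f\|,\qquad\text{and so}\qquad\|\langle x_1\rangle^{-1}U(s)\tilde a(hD)f\|_2\lesssim\|f\|.
\]
We combine the dual of this estimate with Proposition~\ref{long} and the Christ--Kiselev lemma. For the $L^1L^2$ term we use Minkowski's inequality. This bounds the $L^4$ norm of \eqref{duh} by $Ch^{-1/4}N$.

The operator $W_bW_b^*$ is pseudodifferential. Its principal symbol at $(x,\nabla_xS)$ is $|b|^2/|\det\partial_x\partial_\xi S|$, so it is uniformly elliptic near $\{x_1\ge A-2\}\times\Omega$. There is therefore a pseudodifferential operator $E(s)$, whose symbol has compact support in $\xi$, such that
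\begin{equation}\label{ell}
\|\chi(x_1-A+2)v(s)-E(s)W_bW_b^*v(s)\|_{L^4(\Cy)}\lesssim h^{1/2}\|v(s)\|.
\end{equation}
Such an operator is uniformly bounded on $L^4(\Cy)$. By \eqref{energy}, the $L^4$ norm in $s$ of the right side of \eqref{ell} is $O(h^{1/2}h^{-1/4}h^{-1/2}N)=O(h^{-1/4}N)$. This proves (b).

For (a), put $v_j=\alpha(s/\delta-j)\chi_0(x_1)v$ and write $(hD_s+P)v_j=hG_j$. Since $v$ is band limited,
\[
h^{-1}\|[P,\chi_0]v(s)\|\lesssim\|e^{-|x_1|/2}v(s)\|+h^2\|v(s)\|.
\]
The Cauchy--Schwarz inequality in $s$ and \eqref{energy} then give
\[
\sum_j\big(\|G_j\|_{L^1L^2}+\|v_j\|_{L^1L^2}\big)^2\lesssim N^2.
\]
Apply \eqref{duh} to $v_j$, with the phase of Lemma~\ref{phase}(a) at $s_0=j\delta$. Now $W_bW_b^*$ is elliptic near $\Cy\times\Omega$. By \eqref{unit}, Minkowski's inequality and the analog of \eqref{ell},
\[
\|v_j\|_4\lesssim h^{-1/4}\big(\|G_j\|_{L^1L^2}+\|v_j\|_{L^1L^2}\big)+h^{1/2}\|\alpha(s/\delta-j)v\|_{L^4L^2}.
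\]
The time supports have bounded overlap. Summing fourth powers and using \eqref{energy} once more proves (a).\qed

\begin{thebibliography}{99}
\bibitem{BCP} A. Barron, M. Christ and B. Pausader, Global endpoint Strichartz estimates for Schr\"odinger equations on the cylinder $\R\times\T$, arXiv:2006.15042.
\bibitem{BHS} M. D. Blair, X. Huang and C. D. Sogge, Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds, arXiv:2304.05247.
\bibitem{Bo} J.-M. Bouclet, Strichartz estimates on asymptotically hyperbolic manifolds, Anal. PDE 4 (2011), 1--84.
\bibitem{BT} J.-M. Bouclet and N. Tzvetkov, Strichartz estimates for long range perturbations, Amer. J. Math. 129 (2007), 1565--1609.
\bibitem{B} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, Geom. Funct. Anal. 3 (1993), 107--156.
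\bibitem{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. 21 (2011), 1239--1295.
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, Amer. J. Math. 126 (2004), 569--605.
\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics, Geom. Funct. Anal. 20 (2010), 627--656.
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{CD} T. J. Christiansen and K. Datchev, Resolvent estimates on asymptotically cylindrical manifolds and on the half line, arXiv:1705.08969.
\bibitem{DR} P. D'Ancona and R. Racke, Evolution equations on non flat waveguides, arXiv:1010.0817.
\bibitem{F} C. Fefferman, A note on spherical summation multipliers, Israel J. Math. 15 (1973), 44--52.
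\bibitem{HTW} A. Hassell, T. Tao and J. Wunsch, Sharp Strichartz estimates on nontrapping asymptotically conic manifolds, Amer. J. Math. 128 (2006), 963--1024.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{HS} X. Huang and C. D. Sogge, Strichartz estimates for the Schr\"odinger equation on compact manifolds with nonpositive sectional curvature, arXiv:2407.13026.
\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang, Lossless Strichartz and spectral projection estimates on unbounded manifolds, Geom. Funct. Anal. (2026), arXiv:2504.07238.
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{ST} G. Staffilani and D. Tataru, Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients, Comm. Partial Differential Equations 27 (2002), 1337--1372.
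\bibitem{TT} H. Takaoka and N. Tzvetkov, On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$, J. Funct. Anal. 182 (2001), 427--442.
\bibitem{T} T. Tao, A sharp bilinear restriction estimate for paraboloids, Geom. Funct. Anal. 13 (2003), 1359--1384.
\bibitem{Z} Z. Zhang, Strichartz and spectral projection estimates on asymptotically conic manifolds, arXiv:2605.07629.
\bibitem{W1} Lossless global endpoint Strichartz estimates on waveguides via subcritical periodic Strichartz estimates, preprint, arXiv:2612.31158.
\bibitem{W2} Lossless subcritical decoupling for positively curved hypersurfaces, preprint, arXiv:2612.48329.
\end{thebibliography}
\end{document}
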